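# No Parity Violation without R-Parity or CP Violation: the Minimal Supersymmetric Left-Right Model at One Loop

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the one-loop vacuum of the minimal supersymmetric left-right (SUSYLR) model, with exact left-right symmetry and a $W_R$ much heavier than the superpartners. A sum rule shows that a vacuum which breaks parity but conserves electric charge and R-parity is not even metastable, unless both the wino mass and the triplet higgsino mass carry CP violating phases. With such phases this vacuum can be the absolute minimum, with no singlet, extra triplet or non-renormalizable operator. If a singlet is added, no phases are needed. For universal gaugino masses we then obtain the necessary and sufficient condition for absolute stability.

## 1 Introduction

R-parity has to be imposed by hand in the minimal supersymmetric standard model. It becomes a consequence of gauge invariance when the electroweak group is enlarged to $SU(2)_L\times SU(2)_R\times U(1)_{B-L}$ and broken by the triplets of the see-saw mechanism [1]. Whether the ground state respects it is a separate question. Kuchimanchi and Mohapatra [2] proved that at tree level the minimal model cannot break parity and conserve electric charge unless a sneutrino condenses. They argued that this persists at one loop, and later derived an upper bound on the $W_R$ mass from the tree level result [3].

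The known ways to keep R-parity all enlarge the model. One can add triplets with $B-L=0$ [4], or non-renormalizable operators [5]. Babu and Mohapatra [6] added a singlet and showed that lepton loops favor the neutral vacuum if a slepton soft mass squared is negative. They also noted that bino loops raise the mass of the doubly charged Higgs boson. The singlet model was studied further in [7, 8, 9]. In particular, Basso, Fuks, Krauss and Porod [9] computed the complete one-loop doubly charged mass and examined vacuum stability numerically.

Exact parity brings a further difficulty, because the left-handed triplets become pseudo-Goldstone bosons too. For this reason Babu and Patra [8] break parity softly. To our knowledge the one-loop potential in the left-handed triplet directions has not been determined, and the one-loop claim of [2] has remained unsettled in the model without a singlet.

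In this paper we compute the one-loop potential on all the flat directions, left and right, and settle that claim for a heavy $W_R$. If the wino mass or the triplet higgsino mass is real, the claim holds in a stronger form that also excludes metastable vacua. If both are complex it can fail, and the minimal model itself then has the desired ground state. For the singlet model we show that exact parity and positive slepton masses are compatible with absolute stability, and we find the boundary of the stable region.

The paper is organized as follows. Section 2 describes the model and our approximations, and section 3 derives the one-loop potential. Section 4 proves the no-go theorem, and section 5 shows that CP violation evades it. Section 6 treats the singlet model. Error estimates are collected in the appendix.

## 2 The Higgs potential and its flat directions

The superfields are listed in Table 1. We allow three generations with arbitrary flavor structure, and any number of bidoublets.

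| Superfield | $SU(2)_L\times SU(2)_R\times U(1)_{B-L}$ |
|---|---|
| $Q,\ Q^c$ | $(2,1,\frac13),\ (1,2,-\frac13)$ |
| $L_L=L,\ L_R=L^c$ | $(2,1,-1),\ (1,2,1)$ |
| $\Delta_L,\ \bar\Delta_L$ | $(3,1,2),\ (3,1,-2)$ |
| $\Delta_R,\ \bar\Delta_R$ | $(1,3,-2),\ (1,3,2)$ |
| $\Phi$ | $(2,2,0)$ |

Table 1: Superfields of the minimal SUSYLR model.

With $j=L,R$, the superpotential is

$$W=\sum_j\Big[\mu_j\,{\rm Tr}\,\Delta_j\bar\Delta_j+\tfrac12L_j^Tf_j\,i\tau_2\Delta_jL_j\Big]+W_\Phi ,\tag{1}$$

where $W_\Phi$ contains the Dirac Yukawa couplings and the bidoublet masses. We take $\det f_j\ne0$, as the see-saw mechanism requires. Write $|\Delta|^2={\rm Tr}\,\Delta^\dagger\Delta$. The triplet mass terms, with the F-term contributions included, are

$$\sum_j\Big[(m^2+\rho+\delta)|\Delta_j|^2+(m^2+\rho-\delta)|\bar\Delta_j|^2-m^2({\rm Tr}\,\Delta_j\bar\Delta_j+{\rm h.c.})\Big].\tag{2}$$

We assume the last coefficient is non-zero, and choose the phase of $\bar\Delta_j$ so that $m^2>0$. The sleptons have soft mass matrices $m_{l,j}^2$ and a trilinear term obtained from (1) by $f_j\to A_j$. The electroweak gaugino masses are $M_L$, $M_R$ and $M_B$.

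Left-right symmetry can be imposed in two ways [10].

* **Type P** (true parity). The parameters $M_j,\mu_j,f_j,A_j,m_{l,j}^2$ of the two sides are complex conjugates, and $M_B$ and the gluino mass are real. Imaginary parts of $M_R$ and $\mu_R$ then violate CP.
* **Type C.** The parameters of the two sides are equal, as in the superpotential of [2].

We write $|\mu|=|\mu_L|=|\mu_R|$. If $g$ and $g'$ are the couplings of $SU(2)_{L,R}$ and of $(B-L)/2$, we define

$$G^2=g^2+g'^2,\qquad s=g'^2/G^2=\tan^2\theta_W .$$

The measured value at the weak scale is $s\simeq0.30$.

We make three approximations.

1. We neglect $\langle\Phi\rangle$, as in the one-loop discussions of [2, 6]. By the *desired vacuum* we mean one in which only the neutral components of $\Delta_R$ and $\bar\Delta_R$ are non-zero, or its parity image. It breaks parity and preserves the standard model gauge group and R-parity.
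2. We work to one loop. The dimensionless couplings scale as $\lambda$ and the fields as $1/\lambda$, so that $V=\lambda^{-2}V_0+V_1+O(\lambda^2)$, and $\lambda$ is small. Degenerate minima of $V_0$ are then ordered by $V_1$ [11]. An absolute minimum is understood within the range of fields where this expansion holds.
3. The $W_R$ is heavy. Let $\tilde m$ be the scale of the soft terms and of $\mu$. We take $M_{W_R}/\tilde m$ large, with ratios of couplings and ratios of soft parameters fixed. Constants in $O(\cdot)$ may depend on these ratios.

Let us recall what happens at tree level [2, 6]. Suppose the neutral components of $\Delta_R,\bar\Delta_R$ have values $v,\bar v$. A component of a triplet and the conjugate of its partner then have the mass matrix

$$\begin{pmatrix}m^2+\rho+\delta+e\,G^2(v^2-\bar v^2)&-m^2\\-m^2&m^2+\rho-\delta-e\,G^2(v^2-\bar v^2)\end{pmatrix}.\tag{3}$$

Here $e=2s-1$ for the doubly charged component of $\Delta_R$, and $e=-s$ for $\Delta_L$. The stationarity condition says that (3) with $e=1$ annihilates $(v,\bar v)$. For other $e$, the quadratic form (3) evaluated on $(v,\bar v)$ therefore equals $(e-1)G^2(v^2-\bar v^2)^2$.

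So there is a tachyon unless $v=\bar v$, and this requires $\rho=\delta=0$. For small $\delta$ and heavy $W_R$, the tachyonic eigenvalue is

$$-\frac{(1-e)^2\delta^2}{2m^2}.\tag{4}$$

Loops can compete with the tree level potential only if $\rho=O(\lambda^2)$ and $\delta=O(\lambda)$. We therefore compute $V_1$ at $\rho=\delta=0$ and add these two terms as perturbations.

At $\rho=\delta=0$ the potential vanishes on the flat directions $\bar\Delta_j=\Delta_j^\dagger$, with all other fields zero. By gauge transformations and phase rotations, which leave $V_1$ unchanged, we may take

$$\Delta_j=\bar\Delta_j^\dagger=\frac1{2G}\begin{pmatrix}0&\sqrt{b_j}\\ \sqrt{a_j}&0\end{pmatrix},\qquad x=(a_R,b_R,a_L,b_L),\qquad X=\sum_ix_i .\tag{5}$$

At fixed $X$ the configurations form a tetrahedron. Its four corners are equivalent by gauge and left-right symmetry, and each is a desired vacuum. We use the corner $x^0=(X,0,0,0)$, at which $M_{Z'}^2=X$ and $M_{W_R}^2=(1-s)X/2$.

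## 3 Effect of radiative corrections

Define $r_j=a_j+b_j$ and $y_j=4a_jb_j/r_j^2\in[0,1]$. The $7\times7$ mass squared matrix of the gauge bosons is $K=K_L+K_R$. On $W_j^{1,2}$ the matrix $K_j$ has eigenvalues $q_{j\pm}$, and on $(W_j^3,B)$ it is the block shown:

$$q_{j\pm}=\tfrac12(1-s)r_j(1\pm\sqrt{y_j}),\qquad \begin{pmatrix}(1-s)r_j&\pm\sqrt{s(1-s)}\,(a_j-b_j)\\ \pm\sqrt{s(1-s)}\,(a_j-b_j)&s\,r_j\end{pmatrix}.\tag{6}$$

The sign is opposite for the two sides and plays no role. Let $\mathbf M$ be the diagonal $7\times7$ gaugino mass matrix, and put

$$D=(t+K)^{-1},\qquad Z=t\,\mathbf M+\mu_L^*K_L+\mu_R^*K_R ,$$

$$c_f=\frac1{8G^2}{\rm Tr}\big(2m_l^2f^\dagger f+\hat A^\dagger\hat A\big),\qquad \hat A=A+\mu^*f .\tag{7}$$

The number $c_f$ is the same for both sides.

**Theorem 3.1.** *On the flat directions, wherever the sleptons are not tachyonic, $16\pi^2V_1$ equals*

$$\mathcal V=c_f\sum_ix_i\ln x_i-\int_0^\infty dt\,\Big\{{\rm Tr}(DZDZ^\dagger)-{\rm Tr}\,\mathbf M\mathbf M^\dagger+(m^2-2|\mu|^2)\,{\rm Tr}\,KD\Big\},\tag{8}$$

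*up to a constant, a multiple of $X$ that renormalizes $\rho$, and a remainder $O\big(\tilde m^4\ln(2+X/\tilde m^2)\big)$.*

**Proof:** In Landau gauge and the $\overline{\rm DR}'$ scheme [11, 12],

$$16\pi^2V_1=\tfrac12\int t\,dt\ {\rm Str}\ln(t+\mathcal M^2).$$

The masses of the quark and bidoublet multiplets do not depend on $x$.

Write $\Delta_j=(z_{j1}+iz_{j2})/\sqrt2$ and $\bar\Delta_j=(z_{j1}-iz_{j2})/\sqrt2$, and collect the components in a complex 12-vector $z$. The gauge generators $T_a$ are then real and antisymmetric, and the flat directions are $z=\phi$ with $\phi$ real. Let $N$ be the $7\times12$ matrix with rows $\sqrt2g_aT_a\phi$, so that $K=NN^T$.

The real fluctuations of $z$ are massless. The imaginary fluctuations $i\chi/\sqrt2$ have the mass matrix $2m^2+N^TN$. After a rephasing of the higgsinos, the fermion mass matrix is

$$F=F_0+E,\qquad F_0=\begin{pmatrix}0&N\\N^T&0\end{pmatrix},\qquad E=\begin{pmatrix}\mathbf M&0\\0&-\boldsymbol\mu\end{pmatrix},$$

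where $\boldsymbol\mu$ equals $\mu_j$ on side $j$. Up to $x$-independent terms, these fields contribute to the supertrace

$$3\ln\det(t+K)+\ln\det(t+2m^2+K)-2\ln\det(t+F^\dagger F).\tag{9}$$

We expand (9) in $\tilde m$. The zeroth order cancels. Odd orders vanish, since conjugation by ${\rm diag}(1,-1)$ reverses $F_0$ and preserves $E$. At second order the scalar determinant gives $-2m^2\,{\rm Tr}(KD)/t$ plus a constant. With $\mathcal D=(t+F_0^2)^{-1}$, the second order term of $\ln\det(t+F^\dagger F)$ is

$$t\,{\rm Tr}(\mathcal DE\mathcal DE^\dagger)-{\rm Re\,Tr}(\mathcal DF_0E)^2=\frac1t\Big\{{\rm Tr}(DZDZ^\dagger)-2|\mu|^2{\rm Tr}\,KD+12|\mu|^2\Big\}.$$

Here we used $t(t+N^TN)^{-1}=1-N^TDN$ and $N\boldsymbol\mu N^T=\sum_j\mu_jK_j$. Subtracting the value at $x=0$ gives the integral in (8).

Each $x_i$ also gives one lepton species a Majorana mass matrix $f\sqrt{w}$, where $w=x_i/4G^2$. Its scalar partners have the mass matrix $wf^\dagger f+m_l^2$ and the holomorphic term $\hat A\sqrt w$. At second order they contribute

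$$-\int dt\ {\rm Tr}\Big[m_l^2\,\frac{wf^\dagger f}{t+wf^\dagger f}+\frac{tw}2\,\hat A^\dagger\frac1{t+wff^\dagger}\hat A\frac1{t+wf^\dagger f}\Big].\tag{10}$$

The integrand in brackets is homogeneous of degree zero in $(t,w)$ and tends to $c_fx_i/t$ at large $t$. Hence (10) is $c_fx_i\ln x_i$ plus a multiple of $x_i$, with the same multiple for all $i$. The remainder is estimated in appendix A.1. ∎

The first term of (8) is the effect found in [6]. A calculation similar to that of the second term was done for a single $U(1)$ in [12].

The behavior of (8) near a corner is governed by the function

$$\Gamma(M,\mu)=2\,|M-\tfrac12\mu^*|^2+\tfrac32|\mu|^2-m^2\tag{11}$$

and by the bino mass $M_Y=sM_R+(1-s)M_B$. Define

$$\begin{aligned}c_0&=c_f-2(1-s)\,\Gamma(M_R,\mu_R)-s\,\Gamma(M_B,\mu_R),\\ c_{++}&=4s(1-s)\,\Gamma(M_Y,\mu_R)-c_f,\\ c_L&=2(1-s)\,\Gamma(M_R,\mu_R)+s(1-s)\,\Gamma(M_Y,\mu_L)-c_f .\end{aligned}\tag{12}$$

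**Lemma 3.2.** *The function $\mathcal V$ equals $c_0X\ln X$ plus $X$ times a continuous function of $x/X$. If $\xi=b_R+a_L+b_L\le X/2$, then at fixed $X$*

$$\mathcal V(x)-\mathcal V(x^0)=\big[c_{++}b_R+c_L(a_L+b_L)\big]\ln\frac X\xi+O(\tilde m^2\xi).\tag{13}$$

*For $X\gg\tilde m^2$, the full $16\pi^2V_1$ obeys the same formula with $\ln(X/\xi)$ replaced by $\ln\big(X/(\xi+\tilde m^2)\big)$.*

**Proof:** Consider a set of gauge fields whose masses squared are much smaller than $t$. To first order in $K_j/t$, a field $a$ with gaugino mass $M_a$ adds $-(K_j)_{aa}\Gamma(M_a,\mu_j)/t$ to the braces in (8).

For $t\gg X$ this applies to all seven fields. By (6), side $j$ has weight $2(1-s)r_j$ in $SU(2)_j$ and $sr_j$ in $B$. Left-right symmetry gives $\Gamma(M_L,\mu_L)=\Gamma(M_R,\mu_R)$ and $\Gamma(M_B,\mu_L)=\Gamma(M_B,\mu_R)$. The first statement now follows by rescaling $t$.

For $\xi<t<X$ the expansion applies to $W_L^a$ and to the hypercharge boson $\sqrt s\,W_R^3+\sqrt{1-s}\,B$. By (6), $b_R$ has weight $4s(1-s)$ in hypercharge. Each of $a_L,b_L$ has weight $2(1-s)$ in $SU(2)_L$ and $s(1-s)$ in hypercharge. Including (10), the total integrand of $\mathcal V(x)-\mathcal V(x^0)$ in this range is

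$$\frac{c_{++}b_R+c_L(a_L+b_L)}t+O\Big(\frac{\tilde m^2\xi}X+\frac{\tilde m^2\xi^2}{t^2}\Big).$$

For $t<\xi$ it is $O(\tilde m^2)$, because $\|D^{1/2}ZD^{1/2}\|\le\|\mathbf M\|+|\mu|$. For $t>X$ it is $O(\tilde m^2\xi X/t^2)$, because the $1/t$ term depends only on $X$. Integration gives (13). The statement about $V_1$ is proved in appendix A.1. ∎

At a stationary corner, the radial mode, the light doubly charged scalar and the light left-handed triplet therefore have, for $\delta=0$ and at leading order in large $X$,

$$m_0^2=\frac{G^2}{4\pi^2}c_0,\qquad m_{++}^2=\frac{G^2}{8\pi^2}c_{++}\ln\frac X{\tilde m^2},\qquad m_{\Delta_L}^2=\frac{G^2}{8\pi^2}c_L\ln\frac X{\tilde m^2}.\tag{14}$$

The bino term in $m_{++}^2$ agrees with the renormalization group coefficient in [6].

The one-loop argument of [2] chooses a renormalization scale at which the corrections to a neutral and a charged configuration coincide. By (8), their difference on the flat directions at equal $X$ does not depend on that scale. In general, therefore, no such choice exists.

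## 4 Without CP violation the problem persists

Define $J=-{\rm Im}\,M_R\ {\rm Im}\,\mu_R$ for type P, and $J=0$ for type C.

**Theorem 4.1.** *The coefficients (12) obey the sum rule*

$$\begin{aligned}&8(1-s)^2c_0+4(2-4s+s^2)\,c_L+s(4-s)\,c_{++}+s(4-5s)\,c_f\\&\qquad=16s^2(1-s)\Big[(2-4s+s^2)J-(1-s)|M_R-M_B|^2\Big].\end{aligned}\tag{15}$$

*Let $s<2-\sqrt2$ and let the slepton soft masses be positive. If*

$$(2-4s+s^2)\,J\le(1-s)\,|M_R-M_B|^2 ,\tag{16}$$

*then for sufficiently heavy $W_R$ the desired vacuum is not a local minimum of the one-loop potential. This is always the case for type C, and for type P if either $M_R$ or $\mu_R$ is real.*

**Proof:** Substitute (12) into the left side of (15). The terms in $c_f$ cancel, and what remains is

$$\begin{aligned}&8s(1-s)\big[\Gamma(M_Y,\mu_R)-s\,\Gamma(M_R,\mu_R)-(1-s)\,\Gamma(M_B,\mu_R)\big]\\&\quad+4s(1-s)(2-4s+s^2)\big[\Gamma(M_Y,\mu_L)-\Gamma(M_Y,\mu_R)\big].\end{aligned}$$

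Since $\Gamma$ is quadratic in $M$, the first bracket equals $-2s(1-s)|M_R-M_B|^2$. The second bracket vanishes for type C. For type P it equals $-4\,{\rm Im}\,M_Y\,{\rm Im}\,\mu_R=4sJ$. This proves (15).

For $s<2-\sqrt2$, all four coefficients on the left of (15) are positive. Positive slepton masses give $c_f>0$ by (7). Under (16) the right side is not positive, so at least one of $c_0,c_L,c_{++}$ is strictly negative. By (14) there is then a tachyon at large $X$. Appendix A.2 shows that $\delta\neq0$ cannot remove it. ∎

The assumption on the slepton masses is where R-parity enters. At the corner, $m_l^2$ is the tree level mass matrix of the left-handed sneutrinos. The only way to have $c_f<0$ is for this matrix to have a negative eigenvalue, and then the R-parity conserving configuration is unstable in a sneutrino direction.

The theorem needs no universality of gaugino masses or flavor. Its range of validity, $\sin^2\theta_W<0.369$, comfortably contains the physical value.

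## 5 CP violation cures the problem

We now show that the exception left by (16) is realized, and at the absolute minimum. Take type P and a mass $u>0$, and set

$$M_R=iu,\quad M_B=0,\quad \mu_R=-2iu,\quad m^2=(6+k)u^2,\quad k=\frac{2s}{2-s},\quad \delta=0,\quad A_j=-\mu_j^*f_j .\tag{17}$$

Give the sleptons, squarks and bidoublets positive soft masses, and set the remaining holomorphic soft scalar terms to zero.

**Theorem 5.1.** *Let $\frac14\le s\le\frac38$, that is $\frac15\le\sin^2\theta_W\le\frac3{11}$. Take the parameters (17), with*

$$0<c_f<\epsilon u^2,\qquad \epsilon=\frac{12\,s^2(1-s)^2}{5\,(2-s)} .\tag{18}$$

*For any sufficiently large $M_{W_R}/u$ there is a value of $\rho$ for which the absolute minima of the one-loop potential are exactly the desired vacua with that $W_R$ mass. The conclusion persists under small changes of the triplet, gaugino and slepton mass parameters, of $f$, and of trilinear terms proportional to the Yukawa couplings.*

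The proof compares the potential with the entropy $H(x)=-\sum_ix_i\ln x_i$ at $X=1$. We need the functions

$$\psi(y)=\sum_\pm(1\pm\sqrt y)\ln(1\pm\sqrt y)=\sum_{n\ge1}\frac{y^n}{n(2n-1)},\qquad h(y)=\ln2-\tfrac12\psi(1-y).\tag{19}$$

Here $h(y)$ is the entropy of two probabilities whose product is $y/4$. The series shows that $\psi(y)\ge y$ and that $h$ is concave, and $h(0)=0$. Moreover

$$H(x)=-\sum_jr_j\ln r_j+\sum_jr_j\,h(y_j).\tag{20}$$

**Lemma 5.2.** *For the parameters (17), $\frac14\le s\le\frac38$ and $X=1$, the gauge part $\mathcal V_g$ of (8) satisfies*

$$\mathcal V_g(x)-\mathcal V_g(x^0)\ge\epsilon u^2H(x).$$

**Proof:** Put $u=1$. Dropping a factor $i$, we have $Z=t(P_R-P_L)+2(K_R-K_L)$, where $P_j$ projects on $SU(2)_j$. Then

$$\mathcal V_g=-\int_0^\infty I\,dt,\qquad I={\rm Tr}(DZ)^2-6+(k-2)\,{\rm Tr}\,KD .$$

Our value of $k$ gives $c_0=c_f$. The integral therefore converges, and $\mathcal V_g$ is homogeneous of degree one in $x$. We evaluate the traces from

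$${\rm Tr}(DZ)^2=-\partial_\eta^2\ln\det(t+K+\eta Z),\qquad {\rm Tr}\,KD=\partial_\eta\ln\det(t+K+\eta K)\qquad(\eta=0).$$

Let $I_j$ be $I$ with the other side set to zero, and define $\mathcal G=I_R+I_L-I$. Then

$$\mathcal V_g(x)-\mathcal V_g(x^0)=\sum_jr_j\,U(y_j)+\int_0^\infty\mathcal G\,dt ,\tag{21}$$

where $U(y)$ is the energy of a single side with $r=1$, measured from $y=0$. We bound the two terms in turn.

*Step 1: a single side.* Each eigenvalue $q_\pm$ contributes $kq/(t+q)+q^2/(t+q)^2$ to $I$. Together they contribute to $U$

$$\tfrac12k(1-s)\,\psi(y)\ge\frac{s(1-s)}{2-s}\,y .$$

The neutral block has trace $1$ and determinant $d=s(1-s)y$. With $p=t^2+t+d$, we find for this block

$$\det(t+K+\eta Z)=p+\eta\,[t^2+(2+s)t+4d]+\eta^2(2st+4d),\qquad {\rm Tr}\,KD=\frac{t+2d}p .$$

Its contribution to $I$ is therefore

$$(k-2s)\frac{t+2d}p+(4s-6)\frac dp+\frac{\big[\frac32(t+2d)+(s-\frac12)t\big]^2}{p^2}.$$

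Let $\Lambda=\int_0^\infty dt/p$. If $\nu_\pm$ are the eigenvalues of the block, then $(t+2d)/p=\sum_\pm\nu_\pm/(t+\nu_\pm)$. Also $(t^2/p)'=t(t+2d)/p^2$ and $p\ge t(t+1)$. These three facts give

$$\int_0^\infty\Big[\frac{t+2d}p-\frac1{t+1}\Big]dt=h(4d),\qquad\int_0^\infty\frac{(t+2d)^2}{p^2}dt=1+2d\Lambda,$$

$$\int_0^\infty\frac{t(t+2d)}{p^2}dt=1,\qquad\int_0^\infty\frac{t^2}{p^2}dt\le1,$$

with equality in the last relation at $d=0$. Hence the neutral block contributes at least $(2s-k)\,h(4d)+(\frac32-4s)\,d\Lambda$ to $U$.

The second term is non-negative for $s\le\frac38$. By concavity, $h(4d)\ge4s(1-s)h(y)$. Since $2s-k=2s(1-s)/(2-s)$, we obtain

$$U(y)\ge\frac{8s^2(1-s)^2}{2-s}\,h(y)+\frac{s(1-s)}{2-s}\,y .\tag{22}$$

*Step 2: the interaction of the two sides.* Only the $3\times3$ block on $(W_R^3,W_L^3,B)$ contributes to $\mathcal G$. Define

$$\tau_j=\frac t{t+(1-s)r_j},\qquad \sigma_{nj}=s\,r_j\big[y_j+(1-y_j)\tau_j^n\big],$$

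$$\Sigma_j=t+\sigma_{1j},\qquad\Sigma=t+\sigma_{1R}+\sigma_{1L}.$$

Note that $\sigma_{1j}\ge\sigma_{2j}\ge\sigma_{3j}\ge0$. Eliminating $W_R^3$ and $W_L^3$ factorizes each determinant into one factor for each side and a Schur complement. With $\eta_R=\eta$ and $\eta_L=-\eta$, the Schur complement of $t+K+\eta Z$ is

$$\Sigma+\sum_j\eta_j(\sigma_{1j}+\sigma_{2j})-\eta^2\sum_j(\sigma_{2j}-\sigma_{3j})+O(\eta^3).$$

That of $t+K+\eta K$ is $\Sigma+\eta\sum_j\sigma_{2j}+O(\eta^2)$. Put $\ell_j=\sigma_{1j}+\sigma_{2j}$ and $n_j=2\sigma_{3j}-k\sigma_{2j}$. Up to terms that depend on one side only,

$$I=\frac{(\ell_R-\ell_L)^2}{\Sigma^2}-\frac{n_R+n_L}\Sigma .$$

It follows that

$$\mathcal G=\sum_j\ell_j^2\Big(\frac1{\Sigma_j^2}-\frac1{\Sigma^2}\Big)+\frac{2\ell_R\ell_L}{\Sigma^2}-\sum_jn_j\Big(\frac1{\Sigma_j}-\frac1\Sigma\Big).\tag{23}$$

We use three inequalities:

$$\ell_j^2\ge4\sigma_{1j}\sigma_{2j},\qquad \ell_R\ell_L\ge2(\sigma_{2R}\sigma_{1L}+\sigma_{2L}\sigma_{1R}),\qquad n_j\le(2-k)\sigma_{2j}.$$

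The second is equivalent to $(\sigma_{1R}-\sigma_{2R})(\sigma_{1L}-\sigma_{2L})\ge0$. Introduce

$$\alpha_j=\frac{\sigma_{1j}}{\Sigma_j},\qquad\beta_j=\frac{\Sigma_j}\Sigma,\qquad\gamma_j=1-s-\beta_j,\qquad\Pi_j=(1-\beta_j)\frac{\sigma_{2j}}{\Sigma_j}.$$

Using also $1-\beta_j^2\ge1-\beta_j$, equation (23) gives

$$\mathcal G\ge\sum_j\Pi_j(4\alpha_j+4\beta_j-2+k)=\sum_j\Big[\frac{4(1-s)^2}{2-s}\,\Pi_j+4\Pi_j(\alpha_j-\gamma_j)\Big].\tag{24}$$

We estimate the terms with $j=R$. Those with $j=L$ follow by exchanging the sides.

Since $0\le\Pi_R\le\alpha_R$, we have $4\Pi_R(\alpha_R-\gamma_R)\ge-\max(\gamma_R,0)^2$. Next, $\sigma_{1L}\le sr_Ly_L+st/(1-s)$. With $\theta=s(1-s)r_Ly_L$ this gives

$$\beta_R\ge\frac t{t+\sigma_{1L}}\ge\frac{(1-s)t}{t+\theta},\qquad\text{so}\qquad\gamma_R\le\frac{(1-s)\theta}{t+\theta}.$$

Therefore

$$\int_0^\infty4\Pi_R(\alpha_R-\gamma_R)\,dt\ge-(1-s)^2\theta=-s(1-s)^3r_Ly_L .\tag{25}$$

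For the other term in (24), use $\sigma_{2R}\ge sr_R\tau_R^2$, $\Sigma_R\le t+sr_R$ and $\sigma_{1L}\ge sr_L\tau_L$. These imply

$$1-\beta_R\ge\frac{s\,r_L\,t}{(t+sr_R)(t+r_L)},$$

and hence

$$\Pi_R\ge\frac{s^2r_Rr_L\,t^3}{(t+(1-s)r_R)^2(t+sr_R)^2(t+r_L)}\ge\frac{s^2r_Rr_L\,t^3}{(t+r_R/2)^4(t+r_L)} .$$

The integral of the right side is $s^2r_R\,\Psi(r_L/r_R)$, where

$$\Psi(w)=\int_0^\infty\frac{w\,t^3\,dt}{(t+\frac12)^4(t+w)} .$$

By the inequality of the arithmetic and geometric means,

$$\Psi'(w)=\int_0^\infty\frac{t^4\,dt}{(t+\frac12)^4(t+w)^2}\ge\int_0^\infty\frac{t^4\,dt}{\big(t+\frac{1+w}3\big)^6}=\frac3{5(1+w)} .$$

So $\Psi(w)\ge\frac35\ln(1+w)$, and $\int\Pi_R\,dt\ge-\frac35s^2r_R\ln r_R$. Together with (24) and (25), this yields

$$\int_0^\infty\mathcal G\,dt\ge-\epsilon\sum_jr_j\ln r_j-s(1-s)^3\sum_jr_jy_j .\tag{26}$$

*Step 3.* Insert (22) and (26) in (21). The terms linear in $y_j$ have a non-negative sum, because $(1-s)^2(2-s)\le\frac{63}{64}$ for $s\ge\frac14$. The coefficient of $h(y)$ in (22) exceeds $\epsilon$. The lemma now follows from (20). ∎

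**Proof of Theorem 5.1:** We first consider the tree level potential at $\rho=0$, with all fields included. Write the Majorana coupling in (1) as ${\rm Tr}\,\Delta_j\Omega_j$, where $\Omega_j$ is traceless and quadratic in the sleptons. Put $\Xi_j=\bar\Delta_j-\Delta_j^\dagger$. Since $A_j=-\mu_j^*f_j$, the F-terms and soft terms of the triplets add up to

$$\sum_j\Big[\,|\Omega_j+\mu_j\Xi_j|^2+(m^2-|\mu|^2)\,|\Xi_j|^2\Big],$$

and $m^2>4u^2=|\mu|^2$. The rest of $V_0$ consists of F-terms, D-terms and positive soft masses. So $V_0\ge0$, with equality exactly on the flat directions (5). In particular all slepton and squark fields vanish there.

On these directions, Lemma 5.2 and (8) give

$$\mathcal V(x)-\mathcal V(x^0)\ge(\epsilon u^2-c_f)\,X\,H(x/X).\tag{27}$$

Comparison with (13) shows that $c_{++}>0$ and $c_L>0$.

The same ordering holds for the full $V_1$ at large $X$. By Lemma 3.2 there is a fixed neighborhood of the corner, in $x/X$, in which $V_1(x)>V_1(x^0)$ for $x\ne x^0$. Outside the neighborhoods of the four corners, (27) is at least a positive constant times $u^2X$. This exceeds the remainder in Theorem 3.1. So the corners are the only minima at any large fixed $X$.

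Now add the term $\rho X/2G^2$. Along the corners, up to the same remainder,

$$16\pi^2V=c_0X\big(\ln(X/X_*)-1\big),\qquad c_0=c_f>0,$$

where $\rho$ sets $X_*$ to any desired value. This is the familiar generation of a large scale by logarithmic running along a flat direction [13]. The minimum has depth $c_0X_*$, which dominates the remainder when $X_*\gg\tilde m^2$. The absolute minimum is therefore a corner with $X\simeq X_*$.

Finally we vary the parameters. The conditions $c_0,c_{++},c_L>0$ are open. Away from the corners, $\mathcal V$ at $X=1$ depends continuously on the parameters, uniformly in $x$. A small $\delta$ is harmless by appendix A.2.

It remains to check that $V_0$ keeps its zero set. Each of $|L_j\cdot\partial W/\partial L_j|$, $|Q\cdot\partial W/\partial Q|$, $|\Phi\cdot\partial W/\partial\Phi|$ and $|\Phi|^2$ is bounded by a constant times $V_0$. Linear combinations of these bound, separately, the quark and lepton Dirac terms and the two Majorana terms of $W$. Small soft terms proportional to them, or to the bidoublet mass term, therefore preserve both positivity and the zero set. ∎

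As an example take $s=\frac13$, that is $\sin^2\theta_W=\frac14$. Then $m^2=\frac{32}5u^2$, $J=2u^2$, and

$$c_0=c_f,\qquad c_L=\tfrac{68}{405}u^2-c_f,\qquad c_{++}=\tfrac{176}{405}u^2-c_f .$$

Both sides of (15) equal $\frac{256}{243}u^2$. The vacuum is locally stable for $0<c_f<\frac{68}{405}u^2\simeq0.168\,u^2$. Theorem 5.1 guarantees that it is the absolute minimum for $c_f<\frac{16}{225}u^2\simeq0.071\,u^2$. These vacua are not subject to the tree level bound of [3] on $M_{W_R}$.

## 6 Minimal SUSYLR + parity even singlet

Now add a singlet $S$ coupled to $\sum_j{\rm Tr}\,\Delta_j\bar\Delta_j$, as in [6]. We keep parity exact and take real parameters, equal soft masses for $\Delta$ and $\bar\Delta$, and a universal gaugino mass $M$.

We assume that the tree level minima are the configurations (5) with a fixed $X\gg\tilde m^2$ and a fixed real $S$. We now denote by $\mu$ and $m^2>0$ the effective parameters at these minima. The assumption holds, for example, when $W_\Phi$ and the Majorana couplings are supplemented only by a term proportional to $S(\sum_j{\rm Tr}\,\Delta_j\bar\Delta_j-\mathcal M^2)$, with large $\mathcal M$, positive soft masses and no holomorphic soft scalar terms.

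The singlet mixes only with the component of $z$ along $\phi$. Since $N\phi=0$, this block decouples from the gauge multiplets, and its spectrum depends only on $X$. So Theorem 3.1 and Lemma 3.2 still apply at fixed $X$. The singlet removes the need for $c_0>0$, which is how this model escapes Theorem 4.1.

Define

$$\kappa(s)=-s\log_2s-(1-s)\log_2(1-s)-(1-s).$$

**Theorem 6.1.** *Let $s\le\frac12$, let the slepton soft masses be positive, and put $\Gamma=\Gamma(M,\mu)$. For sufficiently heavy $W_R$, the desired vacua are the only absolute minima at one loop if*

$$\Gamma>0\qquad\text{and}\qquad c_f<\kappa(s)\,\Gamma .\tag{28}$$

*They are not absolute minima if $\Gamma\le0$ or $c_f>\kappa(s)\,\Gamma$.*

**Proof:** Here $Z=tM+\mu K$ commutes with $K$. An eigenvalue $q$ of $K$ contributes $-\Gamma q/(t+q)+(M-\mu)^2q^2/(t+q)^2$ to the braces in (8). Since ${\rm Tr}\,K=(2-s)X$, at $X=1$ we get

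$$\mathcal V(x)-\mathcal V(x^0)=\Gamma\,\mathcal S(x)-c_fH(x),\qquad\mathcal S(x)={\rm Tr}\,K\ln K\big|_{x^0}-{\rm Tr}\,K\ln K\big|_x .$$

We claim that $\mathcal S\ge\kappa H$, with equality at $x=(\frac12,\frac12,0,0)$.

Let $\zeta=4s(1-s)$, so that $\kappa=h(\zeta)/\ln2-(1-s)$. The neutral block of $K$ is the convex combination $\sum_jr_j(K_j/r_j)$, and ${\rm Tr}\,K\ln K$ is convex [14]. Using this for the neutral block and (6) for the eigenvalues $q_{j\pm}$, we find

$$\mathcal S(x)\ge-(1-s)\sum_jr_j\ln r_j+\sum_jr_j\Big[h(\zeta y_j)-\tfrac12(1-s)\psi(y_j)\Big],$$

with equality when one side vanishes.

We have $\kappa\le s\le1-s$. By (20) it is therefore enough to show that

$$\varphi(y)=h(\zeta y)-\tfrac12(1-s)\psi(y)-\kappa\,h(y)\ge0 .$$

This function vanishes at $y=0$ and $y=1$. The Taylor coefficients of $\psi''$ are $(n-1)/(2n-1)$ with $n\ge2$, and they lie between $\frac13$ and $\frac12$. Hence

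$$-2\varphi''(y)=\zeta^2\psi''(1-\zeta y)+(1-s)\psi''(y)-\kappa\,\psi''(1-y)\ge\frac\zeta{3y}-\frac s{2y}>0 .$$

So $\varphi$ is concave and non-negative. Since $\varphi(1)=0$, equality holds at the stated point, and the claim is proved.

Under (28) we obtain $\mathcal V(x)-\mathcal V(x^0)\ge(\kappa\Gamma-c_f)H(x)$. The passage to the full $V_1$ is the same as after (27).

If $\Gamma\le0$, then $c_{++}=\zeta\Gamma-c_f<0$ and the corner is unstable. If $c_f>\kappa\Gamma$, the charge breaking point $(\frac12,\frac12,0,0)$ lies below it. ∎

The function $\kappa$ is positive for $s>0.2271$, that is for $\sin^2\theta_W>0.185$. At the measured value, $\kappa(0.30)\simeq0.18$. Gaugino loops can thus select the desired vacuum with positive slepton masses and exact parity. If they are omitted, $\Gamma$ drops out and one recovers the requirement $c_f<0$, which corresponds to the negative slepton mass squared of [6].

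## 7 Conclusion

In the minimal SUSYLR model with a heavy $W_R$, spontaneous parity violation at one loop requires either R-parity violation or CP violation. If the wino mass or the triplet higgsino mass is real, the conclusion of Kuchimanchi and Mohapatra holds and extends to metastable vacua. With suitable phases, the minimal model has a ground state that breaks parity and conserves both electric charge and R-parity. With a singlet the phases are unnecessary, and (28) gives the region of absolute stability for universal gaugino masses.

These are one-loop statements, and they do not cover $M_{W_R}\lesssim\tilde m$. The region found in section 5 is open but narrow. It needs nearly equal masses for $\Delta$ and $\bar\Delta$ and a close relation between $m^2$ and $u^2$, so two-loop terms could matter at the measured couplings. We have not studied electroweak symmetry breaking or the electric dipole moments induced by the phases.

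## A Appendix

### A.1 Remainders in the expansion

Each determinant in (9) can be written in terms of $\det(i\sqrt{t'}+\mathbb F)$. Here $t'=t$ or $t+2m^2$, and $\mathbb F$ is a hermitian matrix linear in the background fields, such as

$$\begin{pmatrix}0&F\\F^\dagger&0\end{pmatrix}.$$

The resolvent has norm at most $t^{-1/2}$. Each insertion of a soft mass therefore costs a factor $\tilde m/\sqrt t$, and each derivative with respect to a field $\sqrt{x_i}$ costs $1/\sqrt t$. The same counting holds for the lepton sector when $t\gtrsim\tilde m^2$, because $\det f\ne0$. It also holds at small $t$ near a corner, because $m_l^2>0$.

*Theorem 3.1.* Let $t_0$ be a sufficiently large multiple of $\tilde m^2$. For $t>t_0$ the expansion in $\tilde m$ converges. The terms beyond second order, with their value at $x=0$ subtracted, are $O\big(\tilde m^4t^{-2}\min(1,X/t)\big)$. Integration with $t\,dt$ gives $O\big(\tilde m^4\ln(2+X/\tilde m^2)\big)$.

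For $t<t_0$, every mass differs from its supersymmetric value by $O(\tilde m)$. The supertrace is then $O\big(\ln(2+\tilde m^2/t)\big)$, and this region contributes $O(\tilde m^4)$. The same bound holds for the second order terms in this region.

*Lemma 3.2.* The fields $\sqrt{b_R},\sqrt{a_L},\sqrt{b_L}$ carry hypercharge. First derivatives with respect to them therefore vanish at the corner, and differences between $x$ and $x^0$ gain a factor $\xi/t$. Split the integral at $t_1$, a large multiple of $\xi+\tilde m^2$.

For $t>t_1$, the second order terms give the logarithm computed in the lemma, cut off at $t_1$. The higher orders give

$$\int_{t_1}^\infty t\,dt\ O(\tilde m^4\xi/t^3)=O(\tilde m^2\xi).$$

For $t<t_1$ there are two cases. If $\xi$ is small compared with $\tilde m^2$, the supertrace changes by $O(\xi/t)$, which contributes $O(\tilde m^2\xi)$. Otherwise $t_1=O(\xi)$, and the bounds of the previous paragraphs give $O(\tilde m^4+\tilde m^2t_1)=O(\tilde m^2\xi)$.

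Along the corner itself all $X$-dependent masses are large, so the expansion may be differentiated in $X$. The radial curvature is

$$\frac{d^2V_1}{dX^2}=\frac1{16\pi^2}\Big[\frac{c_0}X+O\Big(\frac{\tilde m^4}{X^2}\Big)\Big].$$

### A.2 Unequal triplet masses

Let $T_0$ generate the common phase rotation of $\Delta_L$ and $\Delta_R$, with the opposite rotation of $\bar\Delta_L$ and $\bar\Delta_R$. To linear order in $\chi$, the term proportional to $\delta$ in (2) is $\pm\sqrt2\,\delta\,\chi\cdot T_0\phi$. Eliminating $\chi$ gives

$$V_\delta=-\delta^2\,(T_0\phi)^T(2m^2+N^TN)^{-1}T_0\phi=-\delta^2\min_{c\in\mathbb R^7}\Big\{\frac{|T_0\phi-N^Tc|^2}{2m^2}+|c|^2\Big\}.$$

At the corner, $V_\delta=-\delta^2X/[2G^2(X+2m^2)]$. Using the minimizing $c$ of the corner as a trial vector elsewhere, we find at fixed $X$

$$V_\delta(x)-V_\delta(x^0)\ge-O\Big(\frac{\delta^2\,\xi}{G^2m^2}\Big).$$

If $\delta$ is a sufficiently small multiple of $G\tilde m^2/4\pi$, this does not affect (13) or the strict ordering that follows from (27). This is what Theorem 5.1 needs.

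For Theorem 4.1, note that $\delta$ adds the negative amount (4) to $m_{++}^2$ and to $m_{\Delta_L}^2$. So it cannot compensate for $c_{++}<0$ or $c_L<0$.

It also adds $2\delta^2m^2/[G^2(X+2m^2)^3]$ to the radial curvature. To compensate for $c_0<0$ one would need

$$\delta^2\gtrsim\frac{G^2|c_0|X^2}{32\pi^2m^2}.$$

At large $X$ the negative term (4) then exceeds the one-loop masses in (14), which grow only as $\ln X$. In every case a tachyon remains.

## References

[1] R. N. Mohapatra, Phys. Rev. D **34**, 3457 (1986); A. Font, L. E. Ibáñez and F. Quevedo, Phys. Lett. B **228**, 79 (1989); S. P. Martin, Phys. Rev. D **46**, 2769 (1992).

[2] R. Kuchimanchi and R. N. Mohapatra, Phys. Rev. D **48**, 4352 (1993), hep-ph/9306290.

[3] R. Kuchimanchi and R. N. Mohapatra, Phys. Rev. Lett. **75**, 3989 (1995), hep-ph/9509256.

[4] C. S. Aulakh, K. Benakli and G. Senjanović, Phys. Rev. Lett. **79**, 2188 (1997), hep-ph/9703434.

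[5] C. S. Aulakh, A. Melfo and G. Senjanović, Phys. Rev. D **57**, 4174 (1998), hep-ph/9707256; Z. Chacko and R. N. Mohapatra, Phys. Rev. D **58**, 015003 (1998), hep-ph/9712359.

[6] K. S. Babu and R. N. Mohapatra, Phys. Lett. B **668**, 404 (2008), arXiv:0807.0481.

[7] M. Frank, D. K. Ghosh, K. Huitu, S. K. Rai, I. Saha and H. Waltari, arXiv:1408.2423.

[8] K. S. Babu and A. Patra, arXiv:1412.8714.

[9] L. Basso, B. Fuks, M. E. Krauss and W. Porod, arXiv:1503.08211.

[10] R. N. Mohapatra and A. Rašin, Phys. Rev. Lett. **76**, 3490 (1996); R. Kuchimanchi, Phys. Rev. Lett. **76**, 3486 (1996); R. N. Mohapatra, A. Rašin and G. Senjanović, hep-ph/9707281.

[11] S. Coleman and E. Weinberg, Phys. Rev. D **7**, 1888 (1973); E. Gildener and S. Weinberg, Phys. Rev. D **13**, 3333 (1976).

[12] S. P. Martin, hep-ph/9907550; hep-ph/0111209.

[13] E. Witten, Phys. Lett. B **105**, 267 (1981).

[14] A. Wehrl, Rev. Mod. Phys. **50**, 221 (1978).
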